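\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\PEff}{\overline{\Eff}}

\begin{document}
\title[The pseudoeffective cone of the Fulton-MacPherson compactification]{The Fulton-MacPherson compactification has a non-polyhedral pseudoeffective cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pseudoeffective cone of the Fulton-MacPherson space $\PP^d[n]$ is polyhedral if and only if $n\leq d+3$, or $n=d+4\leq 8$, or $(d,n)=(1,6)$. Outside this range, the cone of $X[n]$ is also non-polyhedral for every smooth projective variety $X$ that contracts birationally onto a fibration over $\PP^d$.
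\end{abstract}

\maketitle

\section{Introduction}

The pseudoeffective cone of a Mori dream space is rational polyhedral \cite{HK}. A non-polyhedral cone is therefore a strong, numerical way for a variety to fail to be a Mori dream space. For $\overline M_{0,n}$ both properties are now understood. Its Cox ring is finitely generated for $n\leq 6$, see \cite{Cas}, and A.-M.~Castravet and J.~Tevelev \cite{CT} showed that this fails for large $n$. Its pseudoeffective cone was shown to be non-polyhedral for $n\geq 10$ in \cite{CLTU}, for $n\geq 8$ by S.~Mullane \cite{Mul}, and for $n\geq 7$ by L.~Braun \cite{Braun}.

Less is known about the compactification $X[n]$ of the configuration space of $n$ points in a smooth variety $X$ due to W.~Fulton and R.~MacPherson \cite{FM}. C.~Fontanari \cite{Fon} showed that $\PP^1[n]$ is log Fano for $n\leq 5$. P.~Gallardo, J.~L.~Gonz\'alez and E.~Routis \cite[Theorem~1.1]{GGR} proved that $X[n]$ is not a Mori dream space if $X$ has a birational contraction onto $\PP^d$ and $n\geq d+9$. In the same range they proved that a certain GIT quotient of $\PP^d[n]$ has a non-polyhedral pseudoeffective cone \cite[Theorem~1.2]{GGR}. Related spaces are studied in \cite{GGGR}.

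In this work we prove non-polyhedrality for $X[n]$ itself, for a larger class of varieties $X$, and with the best possible bound. Set
\[
\nu(d)=\begin{cases}7&\text{if } d=1,\\ d+5&\text{if } 2\leq d\leq 4,\\ d+4&\text{if } d\geq 5.\end{cases}
\]

\begin{theorem}\label{thm.X}
Let $X$ be a smooth projective variety, and let $X\dashrightarrow Y$ be a birational contraction onto a normal projective variety. Suppose that there is a surjective morphism $Y\to\PP^d$ with connected fibers, where $d\geq 1$. Then for $n\geq\nu(d)$ the pseudoeffective cone of $X[n]$ is not polyhedral. In particular, $X[n]$ is not a Mori dream space.
\end{theorem}

The varieties considered in \cite{GGR} are those with $Y=\PP^d$. In Theorem~\ref{thm.X} the variety $X$ need not be rational, and the bound depends only on the base. For instance, $n\geq 7$ suffices for the blowup of any smooth projective variety of dimension at least two along the base locus of a Lefschetz pencil. Our second theorem shows that the bound is sharp for every $d$.

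\begin{theorem}\label{thm.P}
For $d\geq1$ and $n\geq 2$ the following are equivalent.
\begin{enumerate}
\item $n<\nu(d)$.
\item The ring of $SL_{d+1}$-invariants in the Cox ring of $\PP^d[n]$ is finitely generated.
\item The effective cone of $\PP^d[n]$ is rational polyhedral.
\item The pseudoeffective cone of $\PP^d[n]$ is polyhedral.
\end{enumerate}
\end{theorem}

For $d=1$ the cases $n\leq5$ and $n\geq 7$ follow from \cite{Fon} and \cite{Braun}, and the new case is $n=6$. For $d\geq 2$ we do not use Braun's theorem, and a reduction to $\overline M_{0,7}$ by projections would only give $n\geq d+6$. One could also restrict to a very general fiber of $\PP^d[n]\to\PP^d[n-1]$ and apply the results of Nagata and Mukai on blowups of $\PP^d$ at points \cite{Muk}. This gives $n\geq 10,9,10$ for $d=2,3,4$ and $n\geq d+5$ for $d\geq5$, which is never sharp. We do not treat varieties $X$ that fail the hypothesis of Theorem~\ref{thm.X}, and for a particular $X\neq\PP^d$ a smaller bound may hold.

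\subsection{Strategy}
We reduce both directions of Theorem~\ref{thm.P} to the study of $SL_{d+1}$-invariant sections. In one direction we use instability flags, following an argument of S.~Ramanan and A.~Ramanathan \cite{RR}. They show here that finite generation of the invariants alone makes the whole effective cone polyhedral. The hardest invariant ring is that of $\PP^4[8]$. We treat it by constructing a log Fano structure on a moduli space of eight points in the plane.

In the other direction, we retract the effective cone linearly onto the cone of invariant classes. Forgetting a point, or lowering $d$ and $n$ together as in \cite{GGR}, leaves the three cases $(d,n)=(1,7)$, $(2,7)$ and $(5,9)$. The first is governed by $\overline M_{0,7}$, and the second by a threefold studied by Z.~He and L.~Yang \cite{HY}. For the third we restrict Coble's discriminant hypersurfaces \cite{DO} to a power of an elliptic curve. Finally, we pass from $\PP^d$ to $X$ by descending positive currents.

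\subsection{Notation}
We work over $\CC$. The statements are unaffected by extensions of algebraically closed fields, so they hold over any such field of characteristic $0$. A birational map $X\dashrightarrow Y$ is a \emph{birational contraction} if it identifies an open subset of $X$ with an open subset of $Y$ whose complement has codimension at least two. We write $\Eff(Z)\subseteq N^1(Z)_{\mathbb R}$ for the convex cone generated by the effective divisors on $Z$, and $\PEff(Z)$ for its closure.

We set $[n]=\{1,\dots,n\}$ and $I^c=[n]\setminus I$. For $a\in\mathbb R^n$ we write $a_I=\sum_{i\in I}a_i$ and $|a|=a_{[n]}$. Throughout, $G=SL_{d+1}$, and $\mathbf e_1,\dots,\mathbf e_{d+1}$ is the standard basis of $\CC^{d+1}$.

\section{Background}

\subsection{Fulton-MacPherson spaces}
Let $X$ be a smooth projective variety. For $I\subseteq[n]$ with $|I|\geq 2$, let $\Delta_I\subseteq X^n$ be the locus where the points indexed by $I$ agree. The morphism $\pi:X[n]\to X^n$ is obtained by blowing up the strict transforms of the $\Delta_I$ in order of increasing dimension \cite{FM,Li}. The resulting boundary divisor $D_I$ computes the multiplicity at a general point of $\Delta_I$. There are surjective morphisms $X[n+1]\to X[n]$ and $\PP^1[n]\to\overline M_{0,n}$.

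Now let $X=\PP^d$. We represent a configuration by a $(d+1)\times n$ matrix $x=(x_1|\cdots|x_n)$. A \emph{form} of multidegree $a\in\ZZ^n$ is a nonzero polynomial in $x$ that is homogeneous of degree $a_i$ in the column $x_i$. Let $v_I(f)$ be the multiplicity of a form $f$ at a general point of $\Delta_I$. The multiplicity at any other point of $\Delta_I$ is at least $v_I(f)$.

The divisor $D_I$ is exceptional when $I$ belongs to $\cI=\{I\subseteq[n] : d(|I|-1)\geq 2\}$. These divisors and the pullbacks $H_1,\dots,H_n$ of the hyperplane classes form a basis of the Picard group. We always write a class as
\[
D=\sum_{i=1}^n a_iH_i-\sum_{I\in\cI}m_ID_I,\qquad\text{and we set}\qquad \kappa=\frac{|a|}{d+1}.
\]
The nonzero elements of $H^0(D)$ are the forms of multidegree $a$ with $v_I(f)\geq m_I$ for all $I\in\cI$. This space is defined over $\QQ$ and is stable under $GL_{d+1}$. The Cox ring of $\PP^d[n]$ is $R_{d,n}=\bigoplus_D H^0(D)$. For a form $f$ of multidegree $a$ we put $[f]=\sum a_iH_i-\sum v_I(f)D_I$.

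\subsection{Invariants of points in projective space}
We refer to \cite{DO} for the following facts. The $G$-invariant polynomials in $x$ are generated by the maximal minors $p_J$, where $|J|=d+1$. An invariant form $f$ of multidegree $a$ has degree $\kappa$ in each row. It can be viewed as a section of $\cO(\kappa)$ on the Grassmannian $Gr(d+1,n)$ of row spaces.

Let $r=n-d-1\geq 2$. Taking orthogonal complements identifies $Gr(d+1,n)$ with $Gr(r,n)$. This gives \emph{Gale duality}, a multiplicative bijection $f\mapsto f^*$ onto the $SL_r$-invariant forms of $n$ points in $\PP^{r-1}$. It is linear in each multidegree, and $f^*$ has multidegree $(\kappa-a_i)_i$.

\subsection{Preliminaries on instability}
We use the stratification of Kempf, Hesselink, Kirwan and Ness in the following form. Here $\PP(V)$ is the space of lines in $V$.

\begin{theorem}[{\cite[Sections 12 and 13]{Kir}, see also \cite{Kem,RR}}]\label{thm.strata}
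Let $V$ be a finite dimensional representation of $G$. The unstable locus of $\PP(V)$ is a finite disjoint union of $G$-stable locally closed subsets $S$ with the following properties.
\begin{enumerate}
\item There are a flag $W_1\subset\dots\subset W_t$ in $\CC^{d+1}$ with stabilizer $P\subset G$, a $P$-stable subspace $V'\subseteq V$, and a $P$-stable open set $S'\subseteq\PP(V')$ such that $G\times_PS'\to S$ is an isomorphism.
\item For each point of $S'$ there are integers $c_j\geq0$ and a homogeneous polynomial $h$ of positive degree on $V'$, nonzero at that point, such that
$h(\gamma v)=\prod_j\det(\gamma|_{W_j})^{c_j}\,h(v)$ for all $\gamma\in P$.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries on Mori dream spaces}
A smooth projective variety $Z$ has a finitely generated Cox ring if there is an effective $\QQ$-divisor $\Gamma$ such that $(Z,\Gamma)$ is klt and $-(K_Z+\Gamma)$ is nef and big \cite[Corollary~1.3.2]{BCHM}. The space $\overline M_{0,6}$ is the blowup of $\PP^3$ at five general points and the ten lines joining them \cite{Kap}, and its Cox ring is finitely generated \cite{Cas}.

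If a finitely generated algebra is graded by a lattice, then the subalgebra of elements with degrees in a sublattice is finitely generated. For example, $R_{d,n}$ is the subalgebra of $R_{d,n+1}$ defined by $a_{n+1}=0$ and $m_I=0$ for all $I$ containing $n+1$.

\subsection{Preliminaries on polyhedrality of pseudoeffective cones}\label{sec.cones}
Linear images of polyhedral cones are polyhedral, and hence closed. This gives a principle that we use repeatedly.
\begin{itemize}
\item[$(*)$] If a convex cone has polyhedral closure, then so does its image under a linear map.
\end{itemize}
Moreover, if $Z\to Z'$ is a surjective morphism of smooth projective varieties and $\PEff(Z)$ is polyhedral, then so is $\PEff(Z')$ \cite[Lemma~2.2]{CLTU}. We need two known examples.

\begin{theorem}[{\cite[Theorem~1]{Braun}}]\label{thm.braun}
The cone $\PEff(\overline M_{0,7})$ is not polyhedral.
\end{theorem}

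\begin{theorem}[\cite{HY}]\label{thm.HY}
The blowup of $\PP^3$ at six very general points, and then along the strict transforms of the fifteen lines joining them, has a non-polyhedral pseudoeffective cone.
\end{theorem}

In Section~\ref{sec.X} we use the fact that a class is pseudoeffective if and only if it contains a closed positive $(1,1)$-current \cite{Dem}. Let $\alpha\in N^1(X^n)_{\mathbb R}$, and consider a class $\pi^*\alpha-\sum m_ID_I$ on $X[n]$, where the sum runs over exceptional divisors. Any closed positive current in this class equals $\pi^*T-\sum m_I[D_I]$, where $T\in\alpha$ is its pushforward. The generic Lelong number of $\pi^*T$ along $D_I$ is that of $T$ along $\Delta_I$. Siu's decomposition thus gives the following criterion.
\begin{itemize}
\item[$(**)$] The class $\pi^*\alpha-\sum m_ID_I$ is pseudoeffective if and only if $\alpha$ contains a closed positive current whose Lelong numbers along each $\Delta_I$ are at least $m_I$.
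\end{itemize}
Finally, a plurisubharmonic function on a normal complex space extends across a nowhere dense analytic subset if it is locally bounded above near that subset, or if the subset has codimension at least two \cite{GrR}.

\section{Proof of Main Theorems}

Section~\ref{sec.inv} compares the effective cone of $\PP^d[n]$ with the ring of invariants. The two theorems are then proved in Sections~\ref{sec.P} and~\ref{sec.X}.

\subsection{A reduction to invariant forms}\label{sec.inv}
We begin with two ways of computing the multiplicities of an invariant. Let $\Sigma_I$ be the irreducible variety of matrices whose columns indexed by $I^c$ do not span $\CC^{d+1}$. Let $w_I(f)$ be the multiplicity of $f$ at a general point of $\Sigma_I$.

\begin{lemma}\label{lem.mult}
Let $r=n-d-1\geq0$, let $f$ be an invariant form of multidegree $a$, and let $|I|\geq2$. Then
\[
v_I(f)=a_I-\kappa+w_I(f).
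\]
Moreover:
\begin{enumerate}
\item[(a)] if $|I|>r$, then $w_I(f)=0$;
\item[(b)] if $|I|=r$, then $w_I(f)$ is the exponent of $p_{I^c}$ in $f$;
\item[(c)] if $|I|=2$ and $r=3$, then $w_I(f)=v_I(f^*)$;
\item[(d)] if $d=1$ and $|I^c|\geq2$, then $w_I(f)=v_{I^c}(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplicity of $f$ is constant along $G$-orbits. Hence $v_I(f)$ is the multiplicity along the linear space $\{x_i\in\CC\mathbf e_1 \text{ for } i\in I\}$. Likewise $w_I(f)$ is the multiplicity along $\{x_{1,j}=0\text{ for } j\in I^c\}$. Let $b$ be the total degree of $f$ in the entries $x_{1,i}$ with $i\in I$. The first multiplicity is $a_I-b$. The second is $\kappa-b$, because $f$ has degree $\kappa$ in the first row. This proves the formula.

In case (a) every matrix lies in $\Sigma_I$. In case (b) we have $\Sigma_I=\{p_{I^c}=0\}$, and in case (d) it is the cone over $\Delta_{I^c}$. In case (c) we compute on the Grassmannian, over which the matrices of full rank are smooth. Such a matrix lies in $\Sigma_I$ exactly when its row space contains a nonzero vector supported on $I$. This means that the two columns of the Gale dual matrix indexed by $I$ are linearly dependent.
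\end{proof}

Write $x_i=(u_i,y_i)$ with $u_i\in\CC^d$ and $y_i\in\CC$. Put $u=(u_1|\cdots|u_{n-1})$ and $y=(y_1,\dots,y_{n-1})$, and let $\bar f(u,y)$ be the restriction of a form $f$ to $x_n=\mathbf e_{d+1}$. We call a polynomial in $(u,y)$ \emph{translation invariant} if it is unchanged when a linear combination of the rows of $u$ is added to $y$. For $K\subseteq[n-1]$, let $\deg_K$ denote the total degree in the $y_i$ with $i\in K$.

\begin{lemma}\label{lem.slice}
The map $f\mapsto\bar f$ is a bijection from the invariant forms onto the nonzero polynomials that are $SL_d$-invariant, translation invariant, homogeneous in each $(u_i,y_i)$, and homogeneous in $y$. The degree of $\bar f$ in $y$ is $e=\kappa-a_n$, and
\[
v_{K\cup\{n\}}(f)=a_K-\deg_K\bar f\qquad\text{for }\emptyset\neq K\subseteq[n-1].
\]
\end{lemma}

\begin{proof}
The stabilizer of $\mathbf e_{d+1}$ in $G$ is generated by $SL_d$ and the translations. The orbit of $\mathbf e_{d+1}$ is $\CC^{d+1}\setminus\{0\}$, whose complement has codimension at least two. So restriction identifies the $G$-invariant polynomials with the invariants of the stabilizer. It matches the gradings, because $(a_1,\dots,a_{n-1},e)$ and $a$ determine each other.

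The action of $G$ makes the space of matrices locally a product along the slice $x_n=\mathbf e_{d+1}$. Thus $v_{K\cup\{n\}}(f)$ is the multiplicity of $\bar f$ along $\{u_i=0\text{ for }i\in K\}$, which is $a_K-\deg_K\bar f$.
\end{proof}

For a fixed $u$ of rank $d$, let $\PP_u\cong\PP^{n-d-2}$ be the projectivization of the quotient of $\CC^{n-1}$ by the rows of $u$. Let $q_1,\dots,q_{n-1}\in\PP_u$ be the images of the coordinate points. A nonzero homogeneous polynomial $g$ of degree $e$ on $\PP_u$ can be regarded as a polynomial in $y$, and then
\begin{equation}\label{eq.span}
\text{the multiplicity of $g$ along }\langle q_i:i\in K\rangle\text{ is } e-\deg_Kg.
\end{equation}

We now turn to arbitrary effective classes. For $0\leq s\leq d$, a \emph{covariant of type $s$ and class $D$} is an element of $(H^0(D)\otimes\bigwedge^s\CC^{d+1})^G$. The covariants of type $0$ are the invariants.

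\begin{lemma}\label{lem.flag}
The cone $\Eff(\PP^d[n])$ is generated by the classes of nonzero covariants of types $0,\dots,d$.
\end{lemma}

\begin{proof}
Let $D$ be an effective class on $Z=\PP^d[n]$, and let $V=H^0(D)^\vee$. Evaluation gives an equivariant map $\cO(-D)\to V\otimes\cO_Z$, and hence an equivariant rational map $\varphi:Z\dashrightarrow\PP(V)$. If the image of $\varphi$ contains a semistable point, then a positive multiple of $D$ has a nonzero invariant section.

Otherwise $\varphi$ sends a dense open set into one stratum $S=G\times_PS'$ of Theorem~\ref{thm.strata}. This gives an equivariant rational map $Z\dashrightarrow G/P$. It is defined on a $G$-stable open set $Z'$ whose complement has codimension at least two. Let $\cW_j\subseteq\CC^{d+1}\otimes\cO_{Z'}$ and $\cV'\subseteq V\otimes\cO_{Z'}$ be the pullbacks of the homogeneous bundles with fibers $W_j$ and $V'$. The inclusion of $\det\cW_j$ in $\bigwedge^{\dim W_j}\CC^{d+1}\otimes\cO_{Z'}$ is a nonzero covariant of class $B_j=-c_1(\cW_j)$.

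The map $\cO(-D)\to V\otimes\cO_{Z'}$ factors through $\cV'$, since it does so generically. Choose $h$ as in Theorem~\ref{thm.strata}, nonzero at a point of $S'$ in the image of $\varphi$, and let $k>0$ be its degree. Applying $h$ fiberwise gives a nonzero equivariant map
\[
\cO(-kD)\longrightarrow\bigotimes_j(\det\cW_j)^{\otimes c_j}.
\]
This is an invariant section of $B_0=kD-\sum c_jB_j$. All these sections extend from $Z'$ to $Z$, and $kD=B_0+\sum c_jB_j$ with $c_j\geq0$.
\end{proof}

For $n\geq d+2$, define a linear function by $\ell(D)=d|a|-(d+1)m_{[n]}$. Let $\Inv_{d,n}$ be the convex cone generated by the effective classes with $\ell(D)=0$. By Lemma~\ref{lem.mult}(a), it contains $[f]$ for every invariant form $f$.

\begin{proposition}\label{prop.reduction}
\textbf{(a)} If $n\geq d+1$ and $R_{d,n}^G$ is finitely generated, then $\Eff(\PP^d[n])$ is rational polyhedral.

\textbf{(b)} Let $n\geq d+2$. If $\ell(D)=0$, then all sections of $D$ are invariant. Moreover, $\Inv_{d,n}$ is a linear image of $\Eff(\PP^d[n])$.
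\end{proposition}

\begin{proof}
\textbf{(a)} The covariants of type $s$ form a graded module $M_s$ over $R_{d,n}^G$. For $|J|=d+1-s$, let $x_J$ be the exterior product of the columns indexed by $J$. If $\omega\in M_s$ has class $D$, then $\omega\wedge x_J$ is an invariant section of $D+\sum_{j\in J}H_j$. At a general matrix the $x_J$ span $\bigwedge^{d+1-s}\CC^{d+1}$. Hence $\omega\mapsto(\omega\wedge x_J)_J$ embeds $M_s$ in a free $R_{d,n}^G$-module of finite rank, and $M_s$ is finitely generated.

By Lemma~\ref{lem.flag}, the effective cone is generated by the degrees of finitely many homogeneous generators of $R_{d,n}^G$ and of the modules $M_s$.

\textbf{(b)} Let $D$ be effective, and put $\lambda=|a|-m_{[n]}$. Every $f\in H^0(D)$ has multiplicity at least $m_{[n]}$ at each point $(\mathbf e_j,\dots,\mathbf e_j)$, so it has degree at most $\lambda$ in each row. The representation
\[
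(\gamma\cdot f)(x)=\det(\gamma)^\lambda f(\gamma^{-1}x)
\]
of $GL_{d+1}$ on $H^0(D)$ therefore has nonnegative weights. Thus it is a polynomial representation, and its degree is $(d+1)\lambda-|a|=\ell(D)$. This proves the first assertion.

Choose $f\in H^0(D)$ that does not vanish identically where the first $d+1$ columns form the identity matrix. Write $\gamma\cdot f=\sum_j c_j(\gamma)f_j$, with $f_j\in H^0(D)$ and with $c_j$ homogeneous polynomials of degree $\ell(D)$. Substituting $\gamma=(x_1|\cdots|x_{d+1})$ produces a nonzero invariant polynomial. Any of its nonzero multihomogeneous components is an invariant section of a class $D+\sum b_iH_i$ with $b_i\geq0$ and $\sum b_i=\ell(D)$.

Let $H=\sum H_i$. The product of the $p_J$ with $i\notin J$ is an invariant section of a positive multiple of $H-H_i$. Hence a positive multiple of
\[
D+\ell(D)H=\Big(D+\sum b_iH_i\Big)+\sum b_i(H-H_i)
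\]
has a nonzero invariant section. Define $\rho(D)$ by changing the coefficient of $D_{[n]}$ in $D+\ell(D)H$ so that $\ell(\rho(D))=0$. By Lemma~\ref{lem.mult}(a), the same invariant is a section of the same multiple of $\rho(D)$. So the linear map $\rho$ sends $\Eff(\PP^d[n])$ into $\Inv_{d,n}$, and it is the identity on $\Inv_{d,n}$.
\end{proof}

The last lemma of this section lowers the dimension by projecting from a marked point.

\begin{lemma}\label{lem.project}
For $d\geq2$ and $n\geq 4$, the cone $\Eff(\PP^{d-1}[n-1])$ is a linear image of $\Eff(\PP^d[n])$.
\end{lemma}

\begin{proof}
Put $\delta=a_{[n-1]}-m_{[n]}$, and define
\[
\rho(D)=\sum_{i<n}a_iH_i-\sum_I(m_I-\delta)D_I,
\]
where $D_I$ runs over the exceptional divisors of $\PP^{d-1}[n-1]$.

If $D$ is effective, choose $f\in H^0(D)$ with $\bar f\neq0$. Then $\bar f$ has multiplicity at least $m_I$ along $\Delta_I$ for $I\subseteq[n-1]$. It has multiplicity at least $m_{[n]}$ at $(\mathbf e_{d+1},\dots,\mathbf e_{d+1})$, so its degree in $y$ is at most $\delta$. Let $g(u)\neq0$ be the coefficient of a monomial of top degree in $y$. Up to a scalar, $g$ is a partial derivative of $\bar f$ of order at most $\delta$. Hence $v_I(g)\geq m_I-\delta$. Since $g$ is homogeneous of degree at most $a_i$ in $u_i$, the class $\rho(D)$ is effective.

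Conversely, let $g$ be a nonzero section of $D'=\sum a_iH_i-\sum m_ID_I$ on $\PP^{d-1}[n-1]$. The form
\[
f=g(y_nu_1-y_1u_n,\ \dots,\ y_nu_{n-1}-y_{n-1}u_n)
\]
satisfies $v_I(f)\geq m_I$ for each $I$ occurring in $D'$, and $v_{[n]}(f)\geq a_{[n-1]}$. So $f$ is a section of a class $D$ with $\delta=0$ and $\rho(D)=D'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.P}}\label{sec.P}
We first prove finite generation for $n<\nu(d)$. Given a family $\mathcal J\subseteq\cI$, let $R^G_{d,n}(\mathcal J)$ be the subalgebra of $R_{d,n}^G$ defined by $m_I=0$ for $I\notin\mathcal J$. Let $A_n=R_{2,n}^G(\mathcal J)$, where $\mathcal J$ is the family of all pairs.

\begin{lemma}\label{lem.eight}
The algebra $A_n$ is finitely generated for $n\leq8$.
\end{lemma}

\begin{proof}
It is enough to treat $n=8$. Let $M$ be the GIT quotient of $(\PP^2)^8$ by $SL_3$ with equal weights. The semistable and stable loci coincide. They consist of the configurations with at most two points at any one place and at most five on any line. The complement of this locus has codimension four.

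The stabilizer of a configuration in $GL_3$ is the group of units of an algebra, so it is connected. Hence $PGL_3$ acts freely on the stable locus, which is therefore a principal bundle over $M$. It follows that $M$ is smooth and projective, that its Cox ring is the ring of invariant polynomials, and that $-K_M$ is the ample class of multidegree $(3,\dots,3)$. The images in $M$ of the $28$ diagonals $\Delta_{\{i,j\}}$ are smooth of codimension two. They meet transversally, because those through a given point correspond to disjoint pairs. Their iterated blowup $\beta:\widetilde M\to M$ is smooth, and its Cox ring is $A_8$.

For $|J|=3$, let $L_J\subset M$ be the divisor of $p_J$. For $|S|=6$, let $Q_S\subset M$ be the divisor of the determinant expressing that the points indexed by $S$ lie on a conic. The total degrees of $L_J$, $Q_S$ and $-K_M$ are $3$, $12$ and $24$. We claim that
\[
B=\frac{2}{49}\sum_JL_J+\frac{5}{98}\sum_SQ_S
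\]
satisfies $B\sim_\QQ-K_M$, and that $(M,B)$ is log canonical.

Normalize a general configuration as $x=(\mathrm{Id}_3\,|\,z)$. Let $T$ be the torus of $3\times5$ matrices $z$ with nonzero entries, modulo scaling of rows and columns. It is isomorphic in codimension one to the complement in $M$ of the $L_J$ with $|J\cap\{1,2,3\}|\geq2$. Let $\eta$ be an invariant volume form on $T$. It has at most a simple pole along every divisor over $T$. So for any birational self-map $\phi$ of $M$, the divisor $-\ddiv(\phi^*\eta)$ is anticanonical and defines a pair with nonnegative log discrepancies. These two properties pass to averages, and it remains to exhibit $B$ as such an average.

The divisor $-\ddiv(\eta)$ is a combination of the $56$ divisors $L_J$, and comparing degrees shows that its coefficients add up to $8$. Hence the average of $-\ddiv(\tau^*\eta)$ over all permutations $\tau$ of the points is $\frac17\sum L_J$.

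Let $\sigma$ be the standard Cremona transformation, which acts on $T$ by inverting the entries of $z$. On $T$ it preserves the $L_J$ with $|J\cap\{1,2,3\}|=1$. It pulls back each of the ten $L_J$ with $J\subseteq\{4,\dots,8\}$ to $Q_{\{1,2,3\}\cup J}$. The average of $-\ddiv(\sigma^*\tau^*\eta)$ is therefore of the form
\[
\frac17\sum_{J\subseteq\{4,\dots,8\}}Q_{\{1,2,3\}\cup J}+\sum_J b_JL_J.
\]
Comparing degrees gives $\frac{120}{7}+3\sum b_J=24$, so $\sum b_J=\frac{16}{7}$. Now average over all permutations once more. Each $L_J$ gets the coefficient $\frac{16}{7\cdot56}=\frac2{49}$, and each $Q_S$ gets $\frac{10}{7\cdot 28}=\frac5{98}$. This proves the claim.

The image of $\Delta_{\{i,j\}}$ lies in six of the $L_J$ and fifteen of the $Q_S$. So the multiplicity of $B$ along it is at least
\[
6\cdot\frac2{49}+15\cdot\frac5{98}=\frac{99}{98}.
\]
Put $t=98/99$. The pair $(M,tB)$ is klt, because $M$ is smooth, $(M,B)$ is log canonical and $t<1$. Write $K_{\widetilde M}+\Gamma=\beta^*(K_M+tB)$. Since $tB$ has multiplicity at least one along each center, $\Gamma$ is effective. The pair $(\widetilde M,\Gamma)$ is klt, and $-(K_{\widetilde M}+\Gamma)\sim_\QQ-(1-t)\beta^*K_M$ is nef and big. Hence $A_8$ is finitely generated by \cite{BCHM}.
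\end{proof}

\begin{proposition}\label{prop.fg}
The algebra $R_{d,n}^G$ is finitely generated for $n<\nu(d)$.
\end{proposition}

\begin{proof}
We may assume $n=\nu(d)-1$. Put $r=n-d-1$. Call a set $F$ of invariant forms \emph{adapted} to $\mathcal J\subseteq\cI$ if every invariant form $f$ is a linear combination of monomials $\mu$ in $F$ that have the multidegree of $f$ and satisfy $v_I(\mu)\geq v_I(f)$ for all $I\in\mathcal J$.

The algebra $R^G_{d,n}(\mathcal J)$ is finitely generated if and only if a finite adapted set exists. Indeed, the forms underlying a set of homogeneous generators are adapted. Conversely, the algebra is generated by the elements of an adapted set, placed in the degrees given by their exact multiplicities, together with the canonical sections of the $D_I$ for $I\in\mathcal J$.

Suppose that $F$ is adapted to $\mathcal J=\{I\in\cI:|I|<r\}$. Write an invariant form as $f=\mu_0f_0$, where $\mu_0$ is a product of maximal minors and no maximal minor divides $f_0$. By Lemma~\ref{lem.mult}(a) and (b), for $|I|\geq r$ the value $v_I(f_0)$ is the smallest possible among invariants of its multidegree. Expanding $f_0$ in terms of $F$ shows that $F$ together with the maximal minors is adapted to $\cI$. So it suffices to find a finite set adapted to $\mathcal J$.

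If $d\geq5$, then $r=2$ and $\mathcal J$ is empty. The maximal minors form an adapted set.

If $2\leq d\leq4$, then $r=3$, $n\leq8$, and $\mathcal J$ consists of the pairs. By Lemma~\ref{lem.mult}(c), the difference $v_I(f)-v_I(f^*)$ depends only on the multidegree when $I$ is a pair. Thus Gale duality carries a finite adapted set for $A_n$, which exists by Lemma~\ref{lem.eight}, to a set adapted to $\mathcal J$.

If $d=1$, then $n=6$ and $\mathcal J$ consists of the triples. By Lemma~\ref{lem.mult}(d), we may replace $\mathcal J$ by the family $\mathcal J'$ of triples containing $6$. Apply Lemma~\ref{lem.slice} and dehomogenize by setting $u=(1,\dots,1)$. By \eqref{eq.span}, the invariants of multidegree $a$ correspond to the polynomials of degree $e=\kappa-a_6$ on $\PP_u=\PP^3$ with multiplicity at least $e-a_i$ at $q_i$ for $1\leq i\leq5$. The condition $v_{\{i,j,6\}}\geq m$ says that the multiplicity along the line $\langle q_i,q_j\rangle$ is at least $m+e-a_i-a_j$. Hence $R_{1,6}^G(\mathcal J')$ is the Cox ring of $\overline M_{0,6}$, which is finitely generated.
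\end{proof}

We next treat the two minimal non-polyhedral cases with $d\geq2$.

\begin{lemma}\label{lem.27}
The closure of $\Inv_{2,7}$ is not polyhedral.
\end{lemma}

\begin{proof}
Fix a very general $2\times6$ matrix $u^0$. Its entries are algebraically independent over $\QQ$, and $q_1,\dots,q_6$ are very general points of $\PP_{u^0}=\PP^3$. Let $Z$ be the corresponding threefold of Theorem~\ref{thm.HY}. Its Picard group has a basis formed by the hyperplane class $h$ and the exceptional divisors $E_K$, where $K\subseteq[6]$ and $|K|\in\{1,2\}$. With $e=\kappa-a_7$, define
\[
\rho(D)=eh-\sum_K\big(m_{K\cup\{7\}}+e-a_K\big)E_K.
\]
By $(*)$ and Theorem~\ref{thm.HY}, it suffices to show that $\rho(\Inv_{2,7})=\Eff(Z)$.

Let $D$ be effective with $\ell(D)=0$, and take a nonzero section $f$ with rational coefficients. It is invariant, so $\bar f(u^0,y)\neq0$. By Lemma~\ref{lem.slice} and \eqref{eq.span}, this polynomial is a section of $\rho(D)$.

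Conversely, let $eh-\sum\mu_KE_K$ be effective on $Z$. Let $\mathcal S$ be the space of translation invariant polynomials $g(u,y)$ that are homogeneous of degree $e$ in $y$ and satisfy $\deg_Kg\leq e-\mu_K$ for all $K$. The sections of our class are defined by linear equations over $\QQ(u^0)\cong\QQ(u)$. Clearing denominators shows that $\mathcal S\neq0$.

The space $\mathcal S$ is stable under $GL_2$, so it contains some $g$ that does not vanish identically on $\{(u_1|u_2)=\mathrm{Id}_2\}$. For $\gamma=(u_1|u_2)$ and $k\gg0$, the polynomial $\det(\gamma)^kg(\gamma^{-1}u,y)$ is a nonzero $SL_2$-invariant element of $\mathcal S$. Since $\mathcal S$ is also stable under scaling the columns $(u_i,y_i)$, we can pass to a nonzero component that is homogeneous in each column. By Lemma~\ref{lem.slice}, this component is $\bar f$ for an invariant form $f$, of some multidegree $a$, with
\[
\kappa-a_7=e\qquad\text{and}\qquad v_{K\cup\{7\}}(f)\geq\mu_K+a_K-e.
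\]
Adding suitable nonnegative multiples of the $D_{K\cup\{7\}}$ to $[f]$ gives a class in $\Inv_{2,7}$ that maps to $eh-\sum\mu_KE_K$.
\end{proof}

\begin{lemma}\label{lem.59}
The closure of $\Inv_{5,9}$ is not polyhedral.
\end{lemma}

\begin{proof}
To a class $D$ on $\PP^5[9]$ we attach the quadratic form
\[
q_D(t)=3\sum_ia_i^*t_i^2-\sum_{i<j}m_{ij}^*(t_i-t_j)^2,
\]
where $a_i^*=\kappa-a_i$ and $m_{ij}^*=m_{\{i,j\}}+\kappa-a_i-a_j$. It depends linearly on $D$. We will show that $q_D$ is positive semidefinite for $D\in\Inv_{5,9}$, and that infinitely many pairwise non-proportional forms of rank one arise in this way. Forms of rank one span extremal rays of the semidefinite cone, and so of every subcone containing them. The lemma will then follow from $(*)$.

Let $D$ be effective with $\ell(D)=0$, and let $f$ be a nonzero section. By Lemma~\ref{lem.mult}(c), the form $f^*$ on $(\PP^2)^9$ has multidegree $a^*$ and satisfies $v_{\{i,j\}}(f^*)\geq m^*_{ij}$. Let $C$ be a general plane cubic, with a flex as origin. Nine general points lie on a smooth cubic, so $f^*$ does not vanish identically on $C^9$. The divisor
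\begin{equation}\label{eq.restrict}
\ddiv(f^*|_{C^9})-\sum_{i<j}m^*_{ij}\{x_i=x_j\}
\end{equation}
is effective, and hence nef, on the abelian variety $C^9$. For $t\in\ZZ^9$, its class pulls back to a class of degree $q_D(t)$ under the map $C\to C^9$, $c\mapsto(t_1c,\dots,t_9c)$. Thus $q_D$ is positive semidefinite.

If $D=[f]$ and $C$ is general, then \eqref{eq.restrict} contains none of the divisors $\{x_i=x_j\}$. To see this, take a general point of $\Delta_{\{i,j\}}\subset(\PP^2)^9$ and a general tangent direction at $x_i=x_j$. The pencil of cubics through the eight distinct points has a smooth member with this tangent direction. When $x_j$ moves along that member, $f^*$ vanishes to order exactly $v_{\{i,j\}}(f^*)=m_{ij}^*$. So the assertion for $\{i,j\}$ holds for one cubic, and therefore for a general one.

Fix $k\geq1$, and consider the primitive linear forms
\[
\delta(t)=t_1+\dots+t_9,\qquad\alpha_k(t)=k\delta(t)+t_1-t_2.
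\]
We also regard them as homomorphisms $C^9\to C$, whose kernels are prime divisors. Let $U\subset(\PP^2)^9$ be the open set of tuples of distinct points that lie on exactly one cubic $C_x$, with $C_x$ smooth. The complement of $U\cap C^9$ in $C^9$ is the union of $\ker\delta$ and the divisors $\{x_i=x_j\}$. Let $\Theta_k\subset U$ be the locus where the line bundle
\[
\cO_{C_x}(3k)\big(-k(x_1+\dots+x_9)-x_1+x_2\big)
\]
is trivial. It is the preimage of the zero section under a section of the relative Jacobian, and $\Theta_k\cap C^9=U\cap\ker\alpha_k$. Hence $\Theta_k$ is a nonempty $SL_3$-stable hypersurface in $U$. Its closure in $(\PP^2)^9$ is defined by an invariant form, which we write as $f_k^*$.

We claim that $f_k^*$ does not vanish identically on $\ker\delta$. For a tuple $x$ of distinct points, let $S$ be the blowup of $\PP^2$ at $x$, with exceptional curves $E_i$, and put $N_k=-kK_S-E_1+E_2$. Riemann-Roch gives $\chi(N_k)=0$, and Serre duality gives $H^2(N_k)=H^2(N_k+K_S)=0$. If $x\in\Theta_k$, then $N_k$ is trivial on the anticanonical curve $C_x\subset S$. In that case $H^1(N_k)$ surjects onto $H^1(\cO_{C_x})\neq0$, so $H^0(N_k)\neq0$. By semicontinuity, $N_k$ is effective for every tuple of distinct points in the closure of $\Theta_k$.

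Now let $x\in\ker\delta$ have distinct entries. For every integer $j$, the class $N_j=-jK_S-E_1+E_2$ restricts on $C\subset S$ to $\cO_C(x_2-x_1)$, which has no nonzero sections. So $H^0(N_j)\cong H^0(N_{j-1})$ for all $j$. These spaces vanish for $j<0$, and thus $N_k$ is not effective. This proves the claim.

For $D=[f_k]$ and general $C$, the divisor \eqref{eq.restrict} is consequently a positive multiple of $\ker\alpha_k$. Hence $q_D$ is a positive multiple of $\alpha_k^2$. The forms $\alpha_k^2$ with $k\geq1$ are pairwise non-proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.P}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop.fg}. For $n\geq d+1$, the implication (2)$\Rightarrow$(3) is Proposition~\ref{prop.reduction}(a). For $n\leq d$, a class on $\PP^d[n]$ is effective exactly when the class with the same coefficients is effective on $\PP^d[d+1]$. So $\Eff(\PP^d[n])$ is a rational linear section of the rational polyhedral cone $\Eff(\PP^d[d+1])$, and (3) holds in this case too. The implication (3)$\Rightarrow$(4) is clear.

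It remains to show that $\PEff(\PP^d[n])$ is not polyhedral for $n\geq\nu(d)$. Using the forgetful morphisms, we may assume $n=\nu(d)$. For $d=1$, apply Theorem~\ref{thm.braun} to the surjection $\PP^1[7]\to\overline M_{0,7}$. For $(d,n)=(2,7)$ and $(5,9)$, combine Lemmas~\ref{lem.27} and~\ref{lem.59} with Proposition~\ref{prop.reduction}(b) and $(*)$. By Lemma~\ref{lem.project} and $(*)$, non-polyhedrality passes from $(d,n)$ to $(d+1,n+1)$. Thus $(2,7)$ gives $(3,8)$ and $(4,9)$, and $(5,9)$ gives $(d,d+4)$ for all $d\geq5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.X}}\label{sec.X}
In view of Theorem~\ref{thm.P}, it is enough to prove the following.

\begin{proposition}
Let $X\dashrightarrow Y$ and $g:Y\to\PP^d$ be as in Theorem~\ref{thm.X}, and let $n\geq2$. If $\PEff(X[n])$ is polyhedral, then so is $\PEff(\PP^d[n])$.
\end{proposition}

\begin{proof}
Let $U$ be a common open subset of $X$ and $Y$ whose complement in $Y$ has codimension at least two. Extend $g^*\cO(1)|_U$ to a line bundle $L$ on $X$, and let $L_i$ be its pullback to $X^n$ by the $i$-th projection. Let $\Lambda\subseteq N^1(X^n)_{\mathbb R}$ be the span of the prime divisors contained in $X^n\setminus U^n$. None of these divisors contains a diagonal. Define
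\[
\rho:N^1(\PP^d[n])_{\mathbb R}\to N^1(X[n])_{\mathbb R},\qquad\rho(D)=\sum_i a_i\pi^*L_i-\sum_{I\in\cI}m_ID_I.
\]
Since $\dim X\geq d$, the divisors $D_I\subset X[n]$ with $I\in\cI$ are exceptional. We claim that
\begin{equation}\label{eq.sandwich}
\Eff(\PP^d[n])\subseteq\rho^{-1}\big(\PEff(X[n])+\pi^*\Lambda\big)\subseteq\PEff(\PP^d[n]).
\end{equation}
If $\PEff(X[n])$ is polyhedral, then the middle cone is polyhedral and hence closed. It must then equal $\PEff(\PP^d[n])$, so the claim implies the proposition.

A nonzero section of $D$ pulls back to a nonzero section of $\sum a_iL_i$ over $U^n$, with multiplicity at least $m_I$ along each $\Delta_I$. On $X^n$ it has poles only outside $U^n$. This gives the first inclusion.

For the second, let $D$ lie in the middle cone. By $(**)$, some class in $\sum a_iL_i+\Lambda$ contains a closed positive current $T$ on $X^n$ whose Lelong numbers along each $\Delta_I$ are at least $m_I$. Let $\theta$ be the combination of Fubini-Study forms on $(\PP^d)^n$ that represents $\sum a_iH_i$, and write $g_n:Y^n\to(\PP^d)^n$ for the product map. Over $U^n$, the bundles $L_i$ are pulled back by $g_n$ and the divisors spanning $\Lambda$ are trivial. Hence
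\[
T|_{U^n}=g_n^*\theta+dd^c\varphi
\]
for a $g_n^*\theta$-plurisubharmonic function $\varphi$ on $U^n$.

As $Y^n$ is normal and $Y^n\setminus U^n$ has codimension at least two, $\varphi$ extends to a $g_n^*\theta$-plurisubharmonic function on $Y^n$. In particular it is bounded above. The fibers of $g_n$ are compact and connected, so the maximum principle shows that $\varphi$ is constant on each of them, possibly with value $-\infty$. Thus $\varphi=\psi\circ g_n$ for a function $\psi$ that is bounded above.

Choose a dense open set $U'\subseteq U$ on which $g$ is smooth. Using local sections of $g_n$, we see that $\psi$ is $\theta$-plurisubharmonic on $g(U')^n$. Since it is bounded above, it extends from this set to a $\theta$-plurisubharmonic function on $(\PP^d)^n$. We obtain a closed positive current $T'$ in the class $\sum a_iH_i$, with $g_n^*T'=T$ on $(U')^n$.

Submersions preserve Lelong numbers, and $g_n$ maps $\Delta_I\cap(U')^n$ onto a dense open subset of the diagonal $\Delta_I\subset(\PP^d)^n$. So the Lelong numbers of $T'$ along this diagonal are at least $m_I$. By $(**)$, the class $D$ is pseudoeffective. This proves \eqref{eq.sandwich}.
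\end{proof}

\end{document}
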